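# The weak- and strong-field laws of magnetic catalysis in even-flavor QED₃

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the fermion condensate of three-dimensional QED with $N$ four-component flavors depends on a uniform magnetic field $B$, using controlled expansions in place of truncated Schwinger-Dyson equations. If the flavor symmetry is broken at zero field, the condensate grows linearly in $|B|$ at weak fields, and not quadratically as found previously. The slope is fixed by the Goldstone stiffness, to all orders of the low-energy expansion. The quadratic law survives in the quenched theory. Nonzero bare mass and temperature are also treated. At strong fields we compute the first radiative correction to the condensate, with all Landau levels included. At large $N$ we obtain the $1/N$ correction for every field strength.

## I. Introduction

A magnetic field favors the breaking of flavor ("chiral") symmetry by planar Dirac fermions [1,2]. In QED₃ this magnetic catalysis has been studied mostly through truncated Schwinger-Dyson (SD) equations [3–5] and on the lattice [4,6].

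Farakos, Koutsoumbas, Mavromatos and Momen [4] examined both ends of the range of fields. They concluded that the dynamical mass and the condensate rise quadratically in weak fields, with or without fermion loops, and logarithmically in strong fields, with a smooth crossover in between. They presented their treatment as qualitative, since it uses a bare vertex and a constant mass function and omits the Schwinger phase.

More recently, Dumitrescu and Maldacena [7,8] solved the strong-field theory at leading order, where the vacuum is a quantum Hall ferromagnet and the condensate has its free value. They extended this solution to all fields at large $N$. They also discussed weak fields in the sigma model proposed for the zero-field vacuum in [9,10]. To our knowledge, the loop corrections to the condensate have not been computed in any of these regimes. At weak fields they turn out to give the leading field dependence.

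Let $\mathcal C(B)$ be the condensate per flavor in the chiral limit, with the electric charge absorbed in $B$. Our main result is that, if $\mathcal C_0=\mathcal C(0)\neq0$,

$$
\mathcal C(B)=\mathcal C_0\left[1+\frac{N|B|}{8\pi^2F^2}+O(B^2)\right],\tag{1.1}
$$

where $F$ is the zero-field stiffness of the Goldstone bosons. The same factor multiplies the mass term of the gauge-invariant fermion propagator. At strong fields, for any $N$ and with gauge coupling $g$,

$$
\mathcal C(B)=\frac{|B|}{2\pi}\left[1+c\,\frac{g^2}{\sqrt{|B|}}+O\!\left(\frac{g^4}{|B|}\right)\right],\qquad c\simeq0.095,\tag{1.2}
$$

with $c$ given exactly in (4.3). At large $N$ we find a formula that connects (1.2) to the conformal regime.

Two earlier results are close in spirit to (1.1). Shushpanov and Smilga [11] found a linear law in four-dimensional QCD, caused by the Landau levels of charged pions. Our Goldstone bosons are neutral and feel the field through a topological term. The mechanism is nearer to that in planar antiferromagnets, where a Zeeman field suppresses zero-point motion and enhances the order non-analytically [12]. We take the effective Lagrangian from [7,9] and the polarization tensor from [3,4,13].

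The derivations are those of perturbation theory and effective field theory. Like the weak-field analysis of [4], Eq. (1.1) presupposes symmetry breaking at $B=0$, which we do not prove. The strong-field and large-$N$ results do not need this hypothesis.

Section II defines the model. Sections III and IV treat perturbation theory and strong fields. Section V sets up the weak-field expansion and its quenched limit, and Section VI includes dynamical fermions. Section VII deals with large $N$, and Section VIII contains our conclusions. Two calculations are given in appendices.

## II. The model and its symmetries

We split each four-component spinor into two two-component species of opposite mass. The Euclidean Lagrangian is

$$
\mathcal L=\frac{f_{\mu\rho}^2}{4g^2}+\bar\psi\left[\sigma_\mu(\partial_\mu-ia_\mu-iA_\mu)+m\Lambda\right]\psi,\qquad \Lambda={\rm diag}(\mathbf 1_N,-\mathbf 1_N).\tag{2.1}
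$$

Here $f=da$, and the external potential $A$ has constant curl $B$. By charge conjugation we may take $B\ge0$. The parity-conserving mass $m>0$ reduces the symmetry $U(2N)$ to $U(N)\times U(N)$.

As in the non-compact lattice formulation of [4], $a_\mu$ is periodic and carries no net flux. The total dual field strength

$$
b_\mu=\epsilon_{\mu\rho\tau}\partial_\rho(a_\tau+A_\tau)
$$

therefore has the fixed mean value $B\delta_{\mu0}$, and $\int f^2/4=\int(b^2-B^2)/2$. After dropping an $m$-independent constant, (2.1) is Lorentz-invariant QED₃ in a state of mean flux density $B$.

With $\mathcal E(B,m)$ the vacuum energy density, we define

$$
\mathcal C(B,m)=-\frac1N\frac{\partial\mathcal E}{\partial m},\qquad \mathcal C(B)=\lim_{m\to0^+}\mathcal C(B,m).\tag{2.2}
$$

The infinite-volume and zero-temperature limits are taken first. For free fermions $\mathcal C(B)=B/2\pi$ [1].

## III. The vacuum energy in perturbation theory

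We first check that perturbation theory is regular as $m\to0^+$. For each species the lowest Landau level is either full or empty, so the filled and empty levels are separated by at least $\sqrt{2B}$. The frequency in a fermion loop can be shifted by an imaginary constant to the middle of this gap. The loop is then smooth in $m$ and analytic at small photon momenta. The induced charges and Chern-Simons terms cancel between the species. Soft photons thus couple only through their field strength and cause no infrared divergence.

Write the photon momentum as $p=\sqrt{2B}\,(k_0,\mathbf k)$, and let $\lambda=Ng^2/\sqrt B$. The one-loop polarization [3,4,13] multiplies the electric and magnetic parts of the Maxwell action by $1+\lambda\chi_E$ and $1+\lambda\chi_M$, where

$$
\chi_{E,M}(k)=\frac1{4\pi^{3/2}}\int_0^\infty\frac{dz}{\sqrt z}\,e^{-zm^2/B}\int_0^1dv\;w_{E,M}\,e^{-\Theta},\tag{3.1}
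$$

$$
w_E=\frac{z(\cosh zv-v\coth z\sinh zv)}{\sinh z},\qquad w_M=\frac{2z(\cosh z-\cosh zv)}{\sinh^3z},
$$

$$
\Theta=\frac{z(1-v^2)}2\,k_0^2+\frac{\cosh z-\cosh zv}{\sinh z}\,\mathbf k^2 .
$$

Both weights are positive. Let $\theta$ be the angle between $k$ and the time axis. One of the two transverse components of $b_\mu$ is purely electric. The other sees the combination

$$
\chi_\theta=\chi_E\cos^2\theta+\chi_M\sin^2\theta .
$$

Integrating over both gives

$$
\mathcal E=\frac{B^2}{2g^2}+N\mathcal E_{\rm free}+\frac12\int\frac{d^3p}{(2\pi)^3}\ln\left[(1+\lambda\chi_E)(1+\lambda\chi_\theta)\right]+\dots\tag{3.2}
$$

The omitted graphs are $O(g^4)$ at fixed $N$, and $O(1/N)$ at fixed $\lambda$. One-photon-reducible graphs are absent because the flux is fixed.

In Appendix A we show that, as $m\to0^+$,

$$
\partial_m\chi_E\to-\frac{K(k)}{2\pi\sqrt B},\qquad \partial_m\chi_M\to0,\tag{3.3}
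$$

$$
K(k)=\int_0^\infty du\;u\,\exp\left[-u(1+k_0^2)-(1-e^{-u})\mathbf k^2\right].\tag{3.4}
$$

We differentiate (3.2) and take $m\to0^+$ at fixed ultraviolet cutoff. The cutoff can then be removed, since $K\sim k^{-4}$ at large $k$. The result is

$$
\mathcal C(B)=\frac B{2\pi}\left[1+\frac{\Phi(\lambda)}N+\dots\right],\tag{3.5}
$$

$$
\Phi(\lambda)=\sqrt2\int\frac{d^3k}{(2\pi)^3}\,K(k)\left[\frac{\lambda}{1+\lambda\chi_E}+\frac{\lambda\cos^2\theta}{1+\lambda\chi_\theta}\right],\tag{3.6}
$$

with the $\chi$'s evaluated at $m=0$.

## IV. The condensate at strong magnetic fields

For $\lambda\ll1$, Eq. (3.5) takes the form (1.2), with

$$
c=\sqrt2\int\frac{d^3k}{(2\pi)^3}\,K(k)\,(1+\cos^2\theta).\tag{4.1}
$$

Insert (3.4), and set $x=\cos\theta$ and $y^2=1-(1-e^{-u})/u$, so that $0<y<1$. The radial integral is Gaussian:

$$
c=\frac{1}{4\sqrt2\,\pi^{3/2}}\int_0^\infty\frac{du}{\sqrt u}\,e^{-u}\int_0^1\frac{(1+x^2)\,dx}{[1-y^2(1-x^2)]^{3/2}} .\tag{4.2}
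$$

Expanding in $y^2$, the $x$ integral equals $\sum_{j\ge0}y^{2j}\,[1+1/(2j+3)]$. Define

$$
Y_j=\frac1{\sqrt\pi}\int_0^\infty\frac{du}{\sqrt u}\,e^{-u}y^{2j}.
$$

Summing the geometric series gives

$$
\sum_jY_j=\frac1{\sqrt\pi}\int_0^\infty\frac{\sqrt u\,du}{e^u-1}=\frac{\zeta(3/2)}2 .
$$

Hence

$$
c=\frac1{4\sqrt2\,\pi}\left[\frac{\zeta(3/2)}2+\sum_{j\ge0}\frac{Y_j}{2j+3}\right].\tag{4.3}
$$

The first moments are elementary:

$$
Y_0=1,\qquad Y_1=3-2\sqrt2,\qquad Y_2=\tfrac13(19-28\sqrt2)+4\sqrt3 .
$$

The terms with $j\ge3$ in (4.3) are positive, and their sum is below $[\zeta(3/2)/2-Y_0-Y_1-Y_2]/9<0.0081$. Therefore

$$
0.0946<c<0.0952 .\tag{4.4}
$$

The interaction thus raises the condensate by $cg^2\sqrt B/2\pi$, independently of $N$, and no logarithm appears. The logarithm of [3,4] belongs to the self-energy of a charged particle. A Coulomb logarithm of this kind is present in the energy of a widely separated particle-hole pair [7], but it does not enter the condensate.

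## V. Weak magnetic fields and the quenched approximation

### A. The effective theory

In this section and the next we assume that, at $B=0$ and $m\to0^+$:

- $U(2N)$ breaks to $U(N)\times U(N)$, with $\mathcal C_0>0$;
- the only massless particles are the Goldstone bosons and the photon.

This is the phase considered in [4]. For $N=1$ it is argued for in [9,10], although some lattice studies find no condensate [14].

The Goldstone field is $Q=2ZZ^\dagger-1$, where $Z$ is a $2N\times N$ matrix with $Z^\dagger Z=1$. We count derivatives and $b_\mu$ as $O(p)$, and $m$ as $O(p^2)$. The most general Lagrangian of order $p^2$ is [7,9]

$$
\mathcal L_2=\frac F8{\rm tr}(\partial_\mu Q)^2-\frac{m\mathcal C_0}2{\rm tr}\,\Lambda Q+\frac{b_\mu^2}{2\kappa}+\frac{i}{2\pi}b_\mu\alpha_\mu,\qquad \alpha_\mu=-i\,{\rm tr}\,Z^\dagger\partial_\mu Z .\tag{5.1}
$$

This defines the stiffness $F$ and the infrared gauge coupling $\kappa$. Both are of order $g^2$.

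The coefficient of the last term is quantized and is fixed by the parity anomaly [15]. In any gauge background the two species of a flavor carry opposite charges, of magnitude $1/4\pi$ times the flux. The density of the charge $\Lambda$ therefore has magnitude $NB/2\pi$. Equation (5.1) reproduces this as $(B/2\pi)\,{\rm tr}\,Z^\dagger\Lambda Z$ at $Q=\Lambda$. The overall sign will not matter.

Being topological, this term does not contribute to the classical energy. At fixed flux the classical ground state is thus $Q=\Lambda$, $b_\mu=B\delta_{\mu0}$. Around it we use Holstein-Primakoff coordinates,

$$
Z=\begin{pmatrix}\sqrt{1-\phi^\dagger\phi}\\ \phi\end{pmatrix},
$$

with $\phi$ a complex $N\times N$ matrix. Two terms of (5.1) are then exactly quadratic:

$$
{\rm tr}\,\Lambda Q=2N-4\,{\rm tr}\,\phi^\dagger\phi,\qquad \alpha_\mu=-\frac i2{\rm tr}(\phi^\dagger\partial_\mu\phi-\partial_\mu\phi^\dagger\phi).\tag{5.2}
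$$

The kinetic term equals $F\,{\rm tr}[\partial Z^\dagger\partial Z+(Z^\dagger\partial Z)^2]$, which expands to

$$
F\,{\rm tr}\,\partial_\mu\phi^\dagger\partial_\mu\phi+\frac F2{\rm tr}\left[(\phi^\dagger\partial_\mu\phi)^2+(\partial_\mu\phi^\dagger\phi)^2\right]+O(\phi^6).\tag{5.3}
$$

The inverse propagator of $\phi$ is therefore

$$
F\,[\,p^2+2i\nu p_0+M^2\,]=F\,[\,(p_0+i\nu)^2+\mathbf p^2+\mathcal M^2\,],\tag{5.4}
$$

$$
\nu=\frac B{4\pi F},\qquad M^2=\frac{2m\mathcal C_0}F,\qquad \mathcal M^2=M^2+\nu^2 .\tag{5.5}
$$

The excitation energies are $\sqrt{\mathbf p^2+\mathcal M^2}\mp\nu$. At $m=0$ one branch is quadratic and the other has the gap $2\nu$.

The photon does not mix with $\phi$. Its propagator is $\langle\delta b_\mu\delta b_\rho\rangle=\kappa P_{\mu\rho}$, with $P_{\mu\rho}=\delta_{\mu\rho}-q_\mu q_\rho/q^2$.

### B. The structure of the expansion

We use dimensional regularization. By the usual power counting [16], a vacuum graph with $L$ loops and vertices of orders $p^{d_i}$ is of order $p^n$, where

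$$
n=2+L+\sum_i(d_i-2).\tag{5.6}
$$

Vertices of order $p^3$, such as the Wess-Zumino term present for $N\ge2$, must contain $\epsilon_{\mu\rho\tau}$. Equation (5.1), written in terms of $b_\mu$, does not. Consider the reflection $x_2\to-x_2$, acting on $b_\mu$ as on an ordinary vector. It preserves (5.1) and the background, so a graph with a single such vertex vanishes. These vertices therefore play no role below order $p^5$.

For $m>0$ we have $\mathcal M>\nu$. We may then substitute $p_0=k_0-i\nu$ on every $\phi$ line and return the contour to real $k_0$ without crossing a pole. This is the familiar device for a chemical potential below threshold [17]. It is compatible with momentum conservation, since every vertex has equally many $\phi$'s and $\phi^\dagger$'s.

After the shift each $\phi$ propagator is $1/[F(k^2+\mathcal M^2)]$. The vertices are polynomials in $\nu$ and $M^2$, and the photon propagator is bounded and has no scale. The integrals are thus infrared finite and depend only on $\mathcal M$. A graph of order $p^n$ is a sum of terms

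$$
\nu^{2j}M^{2l}\mathcal M^{\,n-2j-2l}\times(\text{powers of }\ln\mathcal M).\tag{5.7}
$$

At fixed $B>0$ this is smooth as $m\to0^+$. Its contribution to $\mathcal C(B)$ is $O(B^{n-2})$, up to logarithms.

### C. The quenched limit

We define the quenched theory by the replica limit $N\to0$ [18], assuming as usual that the effective couplings have regular limits. The quenched condensate is determined by the term of $\mathcal E$ linear in $N$.

The two indices of $\phi$ belong to different $U(N)$ factors, and an index line never passes from one factor to the other. Every vacuum graph with a $\phi$ propagator therefore has at least two closed index loops, and is $O(N^2)$. Graphs made only of photons have no scale and vanish.

Only tree terms remain, and they are polynomials in $m$ and $B^2$. To all orders, then,

$$
\mathcal C_{\rm quenched}(B)\sim\mathcal C_0+\gamma_1B^2+\gamma_2B^4+\dots\tag{5.8}
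$$

This is the form found in [4], now obtained with no approximation to the vertex or the Schwinger phase. The effective theory does not determine the $\gamma_i$.

## VI. Beyond the quenched approximation

### A. Zero temperature

For $N>0$ the only contribution of order $p^3$ is the determinant of (5.4):

$$
\mathcal E^{(3)}=N^2\int\frac{d^3k}{(2\pi)^3}\ln(k^2+\mathcal M^2)=-\frac{N^2\mathcal M^3}{6\pi}.\tag{6.1}
$$

At order $p^4$ there are the two-loop graphs of $\mathcal L_2$, computed in Appendix B, and tree terms with constant coefficients $h_i$. Altogether,

$$
\begin{aligned}
\mathcal E={}&\frac{B^2}{2\kappa}-Nm\mathcal C_0-\frac{N^2\mathcal M^3}{6\pi}
+\frac{N^2\mathcal M^2}{16\pi^2F}\left[2N\nu^2-\frac{\kappa}{8\pi^2F}\left(\frac{\mathcal M^2}2+\frac{2\nu^2}3\right)\right]\\
&-N(h_1m^2+h_2mB^2+h_3B^4)+\dots
\end{aligned}\tag{6.2}
$$

Using $\partial_m\mathcal M^2=2\mathcal C_0/F$, we find

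$$
\mathcal C(B,m)=\mathcal C_0\left[1+\frac N{2\pi F}\sqrt{\frac{2m\mathcal C_0}F+\frac{B^2}{16\pi^2F^2}}\;\right]+O(m,B^2).\tag{6.3}
$$

At $B=0$ and $N=1$ this is the known $\sqrt m$ correction of the $O(3)$ model [19]. In the chiral limit,

$$
\mathcal C(B)=\mathcal C_0\left[1+\frac{NB}{8\pi^2F^2}-\frac{NB^2}{128\pi^4F^4}\left(2N-\frac{5\kappa}{24\pi^2F}\right)\right]+h_2B^2+\dots,\tag{6.4}
$$

where the remainder is $O(B^3)$ up to logarithms. This establishes (1.1). By (5.7), no higher graph can change the linear term. There is also no term $B^2\ln B$.

The linear term does not depend on the regularization or on the contour shift. At $m=0$, the change in the fluctuation of one component of $\phi$ is proportional to the convergent integral

$$
\int\!\frac{d^3p}{(2\pi)^3}\,{\rm Re}\!\left[\frac1{p^2+2i\nu p_0}-\frac1{p^2}\right]=-\frac1{4\pi^2}\int_{-1}^1\!dx\int_0^\infty\!\frac{4\nu^2x^2\,dp}{p^2+4\nu^2x^2}=-\frac{\nu}{4\pi}.\tag{6.5}
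$$

Inserting this in (5.2) gives (1.1) again. The field suppresses the zero-point motion of the order parameter at momenta of order $\nu$. The SD equations of [4] contain fermion loops but no Goldstone loops, and so they miss this term.

Two consequences follow. First, $F$ can be eliminated in favor of the gap $\omega_g=2\nu$. At leading order this gives a relation with no free parameter,

$$
\frac{\mathcal C(B)}{\mathcal C_0}-1=\frac{N\omega_g^2}{2B}.\tag{6.6}
$$

Second, at nonzero bare mass the growth is quadratic only for $\nu\ll M$:

$$
\mathcal C(B,m)-\mathcal C(0,m)\simeq\frac{N\mathcal C_0B^2}{64\pi^3F^3M}.\tag{6.7}
$$

The coefficient diverges as $m^{-1/2}$, and the quadratic window closes in the chiral limit.

### B. The fermion mass

The mass function of the SD equations depends on the gauge. To obtain an invariant counterpart, let $W$ be the straight Wilson line of $a+A$ from $0$ to $x$, which also removes the Schwinger phase. Define

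$$
S(r)=\overline{\langle\bar\psi(x)\,\Lambda W\,\psi(0)\rangle},\qquad V(r)=\overline{\langle\bar\psi(x)\,\hat x\!\cdot\!\sigma\,W\,\psi(0)\rangle},
$$

where the bar averages over directions at $|x|=r$. The renormalization of $W$ cancels in $R=|S/V|$. For a free fermion of mass $m$ at zero field, $R=mr/(1+mr)$, so $R$ measures the mass at the scale $r$.

For $r\mathcal M\ll1$ both operators can be expanded in local scalar operators of the effective theory. The first is a flavor adjoint, and the only adjoint without derivatives is $Q$. The second is a singlet, and the only singlet without derivatives is a constant. There is no scalar of order $p$. Hence

$$
S=s(r)\,\langle{\rm tr}\,\Lambda Q\rangle+O(p^2),\qquad V=v(r)+O(p^2),
$$

with $s$ and $v$ independent of $B$. From (5.2) and (5.4),

$$
\langle{\rm tr}\,\Lambda Q\rangle=2N\left[1+\frac{N\mathcal M}{2\pi F}+O(p^2)\right].
$$

In the chiral limit, at any fixed $r$ where $s$ and $v$ are nonzero, we conclude that

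$$
\frac{R(r;B)}{R(r;0)}=1+\frac{NB}{8\pi^2F^2}+O(B^2).\tag{6.8}
$$

The dynamically generated mass thus obeys the same linear law as the condensate.

### C. Finite temperature

For $T=O(p)$, the $\phi$ determinant adds to the free energy the term

$$
N^2T\sum_\pm\int\frac{d^2p}{(2\pi)^2}\,\ln\left(1-e^{-(E\pm\nu)/T}\right),\qquad E^2=\mathbf p^2+\mathcal M^2 .
$$

Its derivative with respect to $\mathcal M^2$ is $-(N^2T/4\pi)\sum_\pm\ln(1-e^{-(\mathcal M\pm\nu)/T})$. The free photon gas does not depend on $m$ at this order. Combining this with (6.1), we obtain at one loop

$$
\mathcal C(B,m,T)=\mathcal C_0\left[1+\frac{NT}{2\pi F}\ln\left(2\cosh\frac{\mathcal M}T-2\cosh\frac\nu T\right)\right].\tag{6.9}
$$

Since $\cosh\sqrt t$ is convex in $t$ and $\mathcal M^2-\nu^2$ does not depend on $B$, this expression increases with $B$. It is valid while the correction is small. It fails as $m\to0$ at fixed $T$, as the Mermin-Wagner theorem requires.

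## VII. The crossover at large N

We now drop the hypothesis of Section V and return to (3.5). At fixed $\lambda$, the omitted terms in its bracket are $O(N^{-2})$.

At $k=0$ and $m=0$, the $v$ integrals of $w_E$ and $w_M$ are $\coth z/z-1/\sinh^2z$ and $(z\coth z)''$. They give

$$
\chi_E(0)=2\chi_M(0)=\chi_0\equiv\frac{3\zeta(3/2)}{4\sqrt2\,\pi^2}\simeq0.1404,
$$

which is the screening constant quoted in [4]. Since $\Theta\ge0$, we have $0<\chi_E,\chi_\theta\le\chi_0$ for all $k$.

Thus $\Phi$ is a positive superposition of the functions $\lambda/(1+\lambda\chi)$ with $0<\chi\le\chi_0$. It is analytic for all $\lambda>0$ and satisfies

$$
\frac{c\lambda}{1+\chi_0\lambda}\le\Phi(\lambda)\le c\lambda .\tag{7.1}
$$

Moreover, $B\Phi$ is a positive superposition of functions $B/(\sqrt B+a)$ with $a>0$. Each has the derivative $(\sqrt B+2a)/[2(\sqrt B+a)^2]$, which is positive and decreasing. To this order the condensate is therefore analytic, increasing and concave for all $B>0$. The smooth crossover proposed in [4] is confirmed in this limit.

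For weak fields, $\lambda\gg1$, we need the large-$k$ forms derived in Appendix A:

$$
K=k^{-4}\,[1+O(k^{-2})],\qquad \chi_{E,M}=\frac1{8\sqrt2\,k}+O(k^{-4}).\tag{7.2}
$$

The region $k<1$ and the error terms in (7.2) give contributions to $\Phi$ that stay bounded as $\lambda\to\infty$. Hence

$$
\Phi=\frac{\sqrt2}{2\pi^2}\cdot\frac43\int_1^\infty\frac{dk}{k^2}\,\frac{\lambda}{1+\lambda/(8\sqrt2\,k)}+O(1)=\frac{32}{3\pi^2}\ln\lambda+O(1).\tag{7.3}
$$

In a conformal phase, scaling requires $\mathcal C\propto(Ng^2)^{2-\Delta}B^{\Delta/2}$, where $\Delta$ is the dimension of $\bar\psi\Lambda\psi$. Equation (7.3) is the first term in the expansion of this law, with

$$
\Delta=2-\frac{32}{3\pi^2N}.
$$

This is the known large-$N$ value [20]. The agreement independently checks the sign and normalization of (3.6), and hence of $c$.

## VIII. Conclusions

In the chiral limit, the weak-field response of the condensate distinguishes three situations:

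| Theory at $B=0$ | Leading behavior of $\mathcal C(B)-\mathcal C(0)$ |
|---|---|
| Quenched, symmetry broken | $\gamma_1B^2$ |
| Dynamical fermions, symmetry broken | $N\mathcal C_0\lvert B\rvert/8\pi^2F^2$ |
| Dynamical fermions, conformal | $\propto\lvert B\rvert^{\Delta/2}$ |

The quadratic law of [4] holds in the quenched theory, or at fields small compared with $4\pi FM$. With massless dynamical fermions in the broken phase it is replaced by a linear law. At strong fields the condensate follows (1.2) in all three cases.

We have not computed $F$ or $\mathcal C_0$, which are strong-coupling quantities, nor the condensate at intermediate fields for small $N$. However, $F$ and $\mathcal C_0$ can be measured at zero field, after which (6.3) and (6.9) have no adjustable parameter. They offer a test of the disputed symmetry breaking at $N=1$.

The dynamical simulations of [6] found a nearly linear rise at strong coupling, over a range that appeared to widen as the bare mass was lowered. We do not regard this as such a test, because the staggered action used there has only one exact Goldstone boson. A comparison calls for lattice fermions that preserve $U(2N)$.

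## Appendix A: Limits of the vacuum polarization

Let $h(z)=\int_0^1dv\,w\,e^{-\Theta}$. If $zh(z)$ is bounded and tends to $h_\infty$ as $z\to\infty$, then, as $m\to0^+$,

$$
\partial_m\int_0^\infty\frac{dz}{\sqrt z}e^{-zm^2/B}h=-\frac{2m}B\int_0^\infty\frac{dz}{\sqrt z}e^{-zm^2/B}\,zh\;\longrightarrow\;-2\sqrt{\frac\pi B}\;h_\infty .\tag{A1}
$$

Put $v=1-u/z$, so that $zh=\int_0^zdu\,w\,e^{-\Theta}$. The weight $w_M$ is exponentially small at large $z$, uniformly in $u$, so $h_\infty=0$ for the magnetic part. The electric weight is

$$
w_E=\frac{z\sinh u}{\sinh^2z}+u\coth z\,\frac{\sinh(z-u)}{\sinh z}.\tag{A2}
$$

The $u$ integral of the first term tends to zero. The second term is bounded by $ue^{-u}\coth z$ and tends to $ue^{-u}$. At the same time $\Theta\to uk_0^2+(1-e^{-u})\mathbf k^2$.

By dominated convergence $h_\infty=K(k)$, which proves (3.3). The bounds are uniform in $k$, so the limit may be taken inside the cut-off integral (3.2).

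We turn to large $k$. The integral (3.4) is dominated by $u\sim k^{-2}$, which gives the first relation in (7.2). For the second, we split the $z$ integral at $z=1$.

- For $z\le1$, both weights equal $(1-v^2)[1+O(z^2)]$, and $\Theta=\frac12z(1-v^2)k^2[1+O(z^2)]$. The corrections contribute at most a constant times $\int_0^1dz\,z^{3/2}(zk^2)^{-2}=O(k^{-4})$.
- For $z\ge1$, both weights are $O(ue^{-u/2})$, and $\Theta$ exceeds a constant times $\min(u,1)\,k^2$. This region contributes $O(k^{-4})$, as it also does in the zero-field integral.

What remains is the zero-field integral,

$$
\frac{\sqrt2}{4\pi k}\int_0^1dv\,\sqrt{1-v^2}=\frac1{8\sqrt2\,k}.
$$

## Appendix B: The two-loop vacuum energy in a weak field

Write $D_k=k^2+\mathcal M^2$ and $G=\int_kD_k^{-1}=-\mathcal M/4\pi$. After the shift $p_0=k_0-i\nu$, each component of $\phi$ satisfies

$$
\langle\phi^*\partial_\mu\phi\rangle=-\langle\partial_\mu\phi^*\phi\rangle=\nu\,\delta_{\mu0}\,G/F .
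$$

Each of the two quartic terms in (5.3) has two contractions, and each contraction has three index loops. The figure-eight graph is therefore

$$
\mathcal E_a=\frac F2\cdot4N^3\left(\frac{\nu G}F\right)^2=\frac{2N^3\nu^2G^2}F .\tag{B1}
$$

The only other graph is photon exchange through the vertex $i\,\delta b_\mu\alpha_\mu/2\pi$:

$$
\mathcal E_b=\frac{\kappa N^2}{8\pi^2F^2}\int_{k,k'}\frac{P_{\mu\rho}(q)\,t_\mu t_\rho}{D_kD_{k'}},\qquad q=k-k',\quad t_\mu=\tfrac12(k+k')_\mu-i\nu\delta_{\mu0}.\tag{B2}
$$

We evaluate it by powers of $\nu$.

- The terms linear in $\nu$ are odd under $(k,k')\to(-k,-k')$ and vanish.
- In the $\nu^2$ term, $P_{00}$ averages to $2/3$, giving $-\frac23\nu^2G^2$.
- The remaining numerator is $\frac14[(k+k')^2-(D_k-D_{k'})^2/q^2]$. Its first part gives $-\frac12\mathcal M^2G^2$.

For the second part of this numerator we use

$$
\frac{(D_k-D_{k'})^2}{D_kD_{k'}}=\frac{q^2+2k'\!\cdot q}{D_{k'}}+\frac{q^2-2k\cdot q}{D_k}.
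$$

In each term the $q$ integral has no scale and vanishes. Thus

$$
\mathcal E_b=-\frac{\kappa N^2G^2}{8\pi^2F^2}\left(\frac{\mathcal M^2}2+\frac{2\nu^2}3\right).\tag{B3}
$$

The sum of (B1) and (B3) is the two-loop term of (6.2).

As a check, take $N=1$, $m=0$ and $\kappa=8\pi^2F$. Dualizing the photon turns (5.1) into the $O(4)$ model at charge density $2F\nu$ [9]. In polar variables at chemical potential $\mu$, its two nonvanishing two-loop graphs give $(-\frac12+\frac13)\mu^2G^2/F$, with $G=-\mu/4\pi$. The grand potential is then

$$
\Omega=-F\mu^2-\frac{\mu^3}{6\pi}-\frac{\mu^4}{96\pi^2F}.
$$

Its Legendre transform is $F\nu^2-\nu^3/6\pi+5\nu^4/96\pi^2F$, in agreement with (6.2).
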